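\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools,shuffle,hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}

\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\QSym}{QSym}
\DeclareMathOperator{\cQSym}{cQSym}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cst}{cst}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\cdes}{cdes}
\DeclareMathOperator{\cpk}{cpk}
\DeclareMathOperator{\cComp}{cComp}
\DeclareMathOperator{\wt}{wt}
\newcommand{\shu}{\shuffle}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\pagestyle{plain}

\title{Cyclic shuffle algebras via sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
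Liang, Sagan, and Zhuang characterized the cyclic shuffle-compatible cyclic descent statistics in terms of quotients of the non-Escher algebra of cyclic quasisymmetric functions. We give a short proof of their theorem which starts from the definitions and quotes no other result. It rests on the fact that sorting a set of labeled letters commutes with deleting some of them. The same fact gives a direct proof of their description of the cyclic shuffle algebra of $(\cpk,\cdes)$, with no appeal to the linear case, and shows that their basis elements are derivatives of products having one factor for each letter.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A (\textit{linear}) \textit{permutation} of \textit{length} $|\pi|=n$ is a word $\pi=\pi_1\cdots\pi_n$ whose letters are distinct positive integers. Two permutations are \textit{disjoint} if they share no letter. In that case $\pi\shu\sigma$ is the set of their \textit{shuffles}, the words obtained by interleaving them. For example,
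\[
41\shu 3=\{413,\,431,\,341\}.
\]
A \textit{permutation statistic} is a function of a permutation that depends only on the relative order of its letters. The basic example is the \textit{descent set} $\Des\pi\coloneqq\{\,i\in[n-1]:\pi_i>\pi_{i+1}\,\}$, where $[m]\coloneqq\{1,\dots,m\}$. A statistic $\st$ is \textit{shuffle-compatible} if the multiset of its values on $\pi\shu\sigma$ is determined by $\st\pi$, $\st\sigma$, $|\pi|$, and $|\sigma|$.

This notion is due to Gessel and Zhuang \cite{GZ}, who built on work of Stanley \cite{Stanley}, Gessel \cite{Gessel}, and Stembridge \cite{Stembridge} to relate it to quotients of the algebra $\QSym$ of quasisymmetric functions. Our subject is its cyclic analogue.

\subsection{Cyclic permutations and their statistics}

The \textit{cyclic permutation} $[\pi]$ is the set of rotations of $\pi$, which we picture as $\pi$ written around a circle. With subscripts read modulo $n$, we call $i\in[n]$ a \textit{cyclic descent} if $\pi_i>\pi_{i+1}$ and a \textit{cyclic peak} if $\pi_{i-1}<\pi_i>\pi_{i+1}$. These are counted by $\cdes[\pi]$ and $\cpk[\pi]$, respectively. For example, $\cdes[38516]=3$ and $\cpk[38516]=2$.

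For disjoint $\pi$ and $\sigma$, the set $[\pi]\shu[\sigma]$ of \textit{cyclic shuffles} consists of the classes $[\tau]$ for which $\tau$ is a shuffle of a rotation of $\pi$ with a rotation of $\sigma$. Thus
\[
[142]\shu[3]=\{[1423],\,[1432],\,[1342]\}.
\]
A \textit{cyclic permutation statistic} $\cst$ is a function of $[\pi]$ that depends only on the relative order of the letters of $\pi$. It is \textit{cyclic shuffle-compatible} if the multiset of its values on $[\pi]\shu[\sigma]$ is determined by $\cst[\pi]$, $\cst[\sigma]$, $|\pi|$, and $|\sigma|$.

Adin, Gessel, Reiner, and Roichman \cite{AGRR} introduced the algebra $\cQSym^-$ of non-Escher cyclic quasisymmetric functions and showed, using toric posets, that its multiplication is governed by cyclic shuffles. Liang \cite{Liang} developed the analogous theory for peaks. Domagalski et al.\ \cite{DLMSSS} defined cyclic shuffle-compatibility and proved it bijectively for several statistics, and Yang and Yan \cite{YY} did so for the pair $(\cpk,\cdes)$.

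Liang, Sagan, and Zhuang \cite{LSZ} then gave an algebraic framework for the subject. Their main theorem \cite[Theorem 3.5]{LSZ} is a necessary and sufficient condition, in terms of $\cQSym^-$, for a cyclic descent statistic to be cyclic shuffle-compatible. It is accompanied by two ways of passing from linear to cyclic statistics \cite[Theorems 2.8 and 3.7]{LSZ} and by an explicit description of the cyclic shuffle algebra of $(\cpk,\cdes)$ \cite[Theorem 4.8]{LSZ}. We reprove all four results in full.

In \cite{LSZ}, the main theorem is reached through the linear theory. Gessel's product rule identifies $\QSym$ with the shuffle algebra of $\Des$, a transfer theorem carries this over to $\cQSym^-$, and the linear independence needed for the transfer is taken from the theory of monomial cyclic quasisymmetric functions in \cite{AGRR}. The result on $(\cpk,\cdes)$ depends in addition on the shuffle algebra of the linear pair $(\pk,\des)$, which was found in \cite[Theorem 5.9]{GZ} using noncommutative symmetric functions.

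We need none of these inputs, nor toric posets. We obtain the cyclic product rule directly by sorting labeled letters, and linear independence by looking at one coefficient. A second sorting rule, together with a count of the gaps between labels around the circle, handles $(\cpk,\cdes)$.

\subsection{Outline}

Section \ref{s-alg} recalls cyclic shuffle algebras and gives a lemma for recognizing them. Section \ref{s-qsym} proves the main theorem, Theorem \ref{t-main}; its proof consists of Lemmas \ref{l-recog}, \ref{l-sort}, and \ref{l-indep} and two short paragraphs. Section \ref{s-char} treats the statistics $(\cpk,\cdes)$, $\cpk$, and $\cdes$, and Section \ref{s-open} poses a problem.

\section{Cyclic shuffle algebras}\label{s-alg}

This section contains the formal part of the argument. Its reasoning is that of \cite[Theorems 2.1 and 2.8]{LSZ}, which follows \cite{GZ}; we arrange it so that it has to be carried out only once.

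\subsection{Definitions}

Two cyclic permutations are \textit{$\cst$-equivalent} if they have the same length and the same value of $\cst$. Write $[\pi]_{\cst}$ for the equivalence class of $[\pi]$. Any two classes have disjoint representatives, because only relative order matters. If $\cst$ is cyclic shuffle-compatible, its \textit{cyclic shuffle algebra} $\cA_{\cst}^{\cyc}$ is the $\bbQ$-vector space with these classes as a basis, graded by length, with product
\begin{equation}\label{e-def}
[\pi]_{\cst}[\sigma]_{\cst}=\sum_{[\tau]\in[\pi]\shu[\sigma]}[\tau]_{\cst}
\end{equation}
for disjoint $\pi$ and $\sigma$. The \textit{shuffle algebra} $\cA_{\st}$ of a shuffle-compatible linear statistic is defined in the same way, with basis elements $\pi_{\st}$ and product $\pi_{\st}\sigma_{\st}=\sum_{\tau\in\pi\shu\sigma}\tau_{\st}$.

Let $\tau|_U$ be the subword of $\tau$ formed by its letters in the set $U$. Rotating $\tau$ by one step either rotates $\tau|_U$ by one step or leaves it unchanged. So if $\pi$ and $\sigma$ have disjoint letter sets $U$ and $V$, then for every permutation $\tau$ of $U\cup V$,
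\begin{equation}\label{e-restrict}
[\tau]\in[\pi]\shu[\sigma]\quad\Longleftrightarrow\quad \tau|_U\in[\pi]\ \text{ and }\ \tau|_V\in[\sigma].
\end{equation}

\subsection{Recognizing a cyclic shuffle algebra}

Call a map $v$ from cyclic permutations to a $\bbQ$-algebra \textit{multiplicative} if it sends the empty permutation to $1$ and
\[
v[\pi]\,v[\sigma]=\sum_{[\tau]\in[\pi]\shu[\sigma]}v[\tau]
\]
for all disjoint $\pi$ and $\sigma$.

\begin{lem}\label{l-recog}
Let $v$ be multiplicative. Assume that $v$ takes a constant value $v_\alpha$ on each $\cst$-equivalence class $\alpha$, and that the $v_\alpha$ are linearly independent. Then $\cst$ is cyclic shuffle-compatible, and $\alpha\mapsto v_\alpha$ is a $\bbQ$-algebra isomorphism from $\cA_{\cst}^{\cyc}$ onto the span of the $v_\alpha$.
\end{lem}

\begin{proof}
For disjoint $[\pi]\in\alpha$ and $[\sigma]\in\beta$, the number of cyclic shuffles lying in a class $\gamma$ is the coefficient of $v_\gamma$ in $v_\alpha v_\beta$. It therefore depends only on $\alpha$, $\beta$, and $\gamma$, and the two bases have the same structure constants.
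\end{proof}

The transfer theorem \cite[Theorem 2.8]{LSZ} is a special case. We record it for completeness, but will not use it.

\begin{thm}\label{t-transfer}
Let $\st$ be a shuffle-compatible linear statistic, and put $v[\pi]\coloneqq\sum_{\bar\pi\in[\pi]}\bar\pi_{\st}$. Assume that $v$ takes a constant value $v_\alpha$ on each equivalence class $\alpha$ of a cyclic permutation statistic $\cst$, and that the $v_\alpha$ are linearly independent. Then $\cst$ is cyclic shuffle-compatible, and $\alpha\mapsto v_\alpha$ is an isomorphism from $\cA_{\cst}^{\cyc}$ onto the subalgebra of $\cA_{\st}$ spanned by the $v_\alpha$.
\end{thm}

\begin{proof}
The product $v[\pi]\,v[\sigma]$ is the sum of $\tau_{\st}$ over all $\tau$ satisfying the right side of \eqref{e-restrict}. Grouping these $\tau$ into rotation classes shows that $v$ is multiplicative, so Lemma \ref{l-recog} applies.
\end{proof}

\section{Sorting and cyclic quasisymmetric functions}\label{s-qsym}

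We first recall the objects appearing in the main theorem. We then prove the two facts about them that we need, a product rule and linear independence.

\subsection{Cyclic compositions and fundamental functions}

Let $|\pi|\geq2$. Cutting the circle $[\pi]$ at its cyclic descents breaks it into increasing arcs. The sequence of their lengths, taken up to cyclic shift, is the \textit{cyclic descent composition} $\cComp[\pi]$. For instance, $[38516]$ has arcs $38$, $5$, and $16$, so $\cComp[38516]=[2,1,2]$. In lengths $1$ and $0$ we take $\cComp[\pi]$ to be $[1]$ and $\varnothing$, respectively. The cyclic compositions obtained in this way are called \textit{non-Escher}.

A \textit{cyclic descent statistic} is a cyclic permutation statistic that depends only on $\cComp[\pi]$. We regard its equivalence classes also as classes of non-Escher cyclic compositions.

For $S\subseteq[n-1]$, the \textit{fundamental quasisymmetric function} is
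\[
F_{n,S}\coloneqq\sum_{\substack{1\le h_1\le\cdots\le h_n\\ h_i<h_{i+1}\text{ if }i\in S}}x_{h_1}\cdots x_{h_n}\in\bbQ[[x_1,x_2,\dots]],
\]
with $F_{0,\emptyset}=1$. If $[L]=\cComp[\pi]$, the \textit{fundamental cyclic quasisymmetric function} is
\[
F_{[L]}^{\cyc}\coloneqq\sum_{\bar\pi\in[\pi]}F_{|\pi|,\Des\bar\pi}.
\]
This does not depend on the choice of $\pi$, since $[L]$ determines the positions of the cyclic descents up to rotation. Let $\cQSym^-$ be the span of the $F^{\cyc}_{[L]}$ over all non-Escher $[L]$. We do not assume that it is an algebra, or that these functions form a basis.

\subsection{The sorting lemma}

Fix a set $X$ of \textit{labels}, each having a monomial as its \textit{weight}. (Either $X$ will be finite or the weights will be distinct variables, so all sums below make sense.) Fix also a rule that assigns to each labeled letter a \textit{key} in a totally ordered set, with different letters always getting different keys.

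For a finite set $U$ of letters and a labeling $f\colon U\to X$, let $w(f)$ be the word listing $U$ in increasing order of keys, and let $\wt f$ be the product of the weights of the labels $f(a)$ for $a\in U$. If $\pi$ has letter set $U$, define
\[
\Gamma[\pi]\coloneqq\sum_{\substack{f\colon U\to X\\ w(f)\in[\pi]}}\wt f .
\]

\begin{lem}[Sorting lemma]\label{l-sort}
The map $\Gamma$ is multiplicative.
\end{lem}

\begin{proof}
The empty set has one labeling, of weight $1$. Let $\pi$ and $\sigma$ have disjoint letter sets $U$ and $V$. A labeling $f$ of $U\cup V$ is the same as a pair of labelings $f|_U$ and $f|_V$, and its weight is the product of theirs. A subword of a sorted word is sorted, so $w(f)|_U=w(f|_U)$ and $w(f)|_V=w(f|_V)$. By \eqref{e-restrict}, we thus have $[w(f)]\in[\pi]\shu[\sigma]$ if and only if $w(f|_U)\in[\pi]$ and $w(f|_V)\in[\sigma]$. Summing $\wt f$ over these $f$ gives the result.
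\end{proof}

Sorting is the classical idea behind $P$-partitions \cite{Stanley,Gessel} and the standardization of words \cite{GR}. The point here is that, by \eqref{e-restrict}, it applies to rotation classes with no further work.

For the rest of this section the labels are the positive integers. The label $h$ has weight $x_h$, and a letter $a$ with this label has key $(h,a)$, ordered lexicographically. For example, if $1$ and $6$ have label $1$, if $3$ and $8$ have label $2$, and if $5$ has label $3$, then $w(f)=16385$ and $\wt f=x_1^2x_2^2x_3$.

In general, $w(f)=\tau$ says exactly that $f(\tau_1)\le\cdots\le f(\tau_n)$, with strict inequality at each descent of $\tau$. These labelings have total weight $F_{n,\Des\tau}$, and so
\begin{equation}\label{e-GF}
\Gamma[\pi]=F^{\cyc}_{\cComp[\pi]}.
\end{equation}
Hence Lemma \ref{l-sort} is the product rule of \cite[Theorem 3.22]{AGRR}, and $\cQSym^-$ is an algebra.

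\subsection{Linear independence}

The next fact was proved in \cite[Section 2]{AGRR} by expanding in monomial cyclic quasisymmetric functions. One coefficient of such an expansion is enough.

\begin{lem}\label{l-indep}
The functions $F_{[L]}^{\cyc}$, for $[L]$ non-Escher, are linearly independent.
\end{lem}

\begin{proof}
They are homogeneous, and degrees $0$ and $1$ each contain a single nonzero function. So suppose there is a nontrivial relation in some degree $n\ge2$. Among the cyclic compositions occurring in it, choose $[K]=[K_1,\dots,K_r]$ with the fewest parts.

The monomial $x_1^{K_1}\cdots x_r^{K_r}$ appears in $\Gamma[\pi]$ if and only if the circle $[\pi]$ can be cut into consecutive increasing arcs of lengths $K_1,\dots,K_r$. The $r$ cuts must include every cyclic descent. When $\cdes[\pi]\ge r$, they must therefore be exactly the cyclic descents, so the monomial appears if and only if $\cComp[\pi]=[K]$. By \eqref{e-GF} it appears in exactly one term of the relation, a contradiction.
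\end{proof}

\subsection{The criterion for cyclic descent statistics}

We can now prove the main theorem of Liang, Sagan, and Zhuang \cite[Theorem 3.5]{LSZ}.

\begin{thm}\label{t-main}
For a cyclic descent statistic $\cst$, the following are equivalent.
\begin{enumerate}
\item[\normalfont(a)] The statistic $\cst$ is cyclic shuffle-compatible.
\item[\normalfont(b)] There are a $\bbQ$-algebra $A$, a basis $\{v_\alpha\}$ of $A$ indexed by the $\cst$-equivalence classes of non-Escher cyclic compositions, and a $\bbQ$-algebra homomorphism $\phi\colon\cQSym^-\to A$ sending $F^{\cyc}_{[L]}$ to $v_\alpha$ for all $[L]\in\alpha$.
\end{enumerate}
Given the data in \textup{(b)}, sending $[\pi]_{\cst}$ to $v_\alpha$, where $\cComp[\pi]\in\alpha$, defines a $\bbQ$-algebra isomorphism from $\cA_{\cst}^{\cyc}$ to $A$. In particular, $\cA^{\cyc}_{\cst}$ is a quotient of $\cQSym^-$.
\end{thm}

\begin{proof}
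Assume (a). By \eqref{e-GF} and Lemma \ref{l-indep}, there is a linear map $\phi\colon\cQSym^-\to\cA_{\cst}^{\cyc}$ with $\phi(\Gamma[\pi])=[\pi]_{\cst}$. It carries the product rule of Lemma \ref{l-sort} to the product rule \eqref{e-def}, so it is a homomorphism. This gives (b), with $A=\cA_{\cst}^{\cyc}$.

Assume (b). The map $[\pi]\mapsto\phi(\Gamma[\pi])$ is multiplicative by Lemma \ref{l-sort}, and it has value $v_\alpha$ on the class $\alpha$. Lemma \ref{l-recog} gives (a) and the isomorphism.
\end{proof}

Applying the theorem to a restriction, with $A$ its image, gives the following. The case where $\phi$ maps $\QSym$ onto the shuffle algebra of a linear descent statistic is \cite[Theorem 3.7]{LSZ}.

\begin{cor}
Let $\cst$ be a cyclic descent statistic and let $\phi$ be a $\bbQ$-algebra homomorphism defined on $\QSym$. Assume that $\phi(F^{\cyc}_{[L]})=v_\alpha$ depends only on the $\cst$-equivalence class $\alpha$ of $[L]$, and that the $v_\alpha$ are linearly independent. Then $\cst$ is cyclic shuffle-compatible, and $\alpha\mapsto v_\alpha$ is an isomorphism from $\cA^{\cyc}_{\cst}$ onto the span of the $v_\alpha$.
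\end{cor}

\section{Explicit cyclic shuffle algebras}\label{s-char}

We now apply Lemmas \ref{l-recog} and \ref{l-sort} with a different sorting rule. Nothing about quasisymmetric functions is used in this section.

\subsection{Four kinds of letters}\label{ss-kinds}

Let $[\pi]$ have length $n\ge2$, and put $j=\cpk[\pi]$ and $k=\cdes[\pi]$. The letter $\pi_i$ is a \textit{peak}, \textit{valley}, \textit{double descent}, or \textit{double ascent} according as $\pi_{i-1}\pi_i\pi_{i+1}$ goes up-down, down-up, down-down, or up-up. Peaks and valleys alternate around the circle, and cyclic descents start precisely at the peaks and double descents. So the four kinds of letters number
\[
j,\qquad j,\qquad k-j,\qquad n-j-k,
\]
respectively. The largest letter is a peak, and hence
\begin{equation}\label{e-range}
1\le j\le\lfloor n/2\rfloor,\qquad j\le k\le n-j.
\end{equation}
Every pair $(j,k)$ satisfying \eqref{e-range} occurs. Indeed, alternate the $j$ smallest and the $j$ largest elements of $[n]$ around a circle. Then insert $k-j$ of the remaining elements in decreasing order just after a large letter, and the others in increasing order just after a small letter.

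Set $v_{0,0,0}\coloneqq1/(1-t)$. For $n\ge1$, set
\[
v_{n,j,k}\coloneqq x^n\,t\frac{\partial}{\partial t}W_{n,j,k},
\qquad\text{where}\qquad
W_{n,j,k}\coloneqq\frac{t^j(1+y)^{2j}(y+t)^{k-j}(1+yt)^{n-j-k}}{(1-t)^n}.
\]
In particular, $v_{1,0,0}=t(1+y)x/(1-t)^2$. Logarithmic differentiation gives
\[
v_{n,j,k}=\frac{x^nW_{n,j,k}}{1-t}\left(j(1+t)+(k-j)\frac{t(1+y)}{y+t}+(n-j-k)\frac{t(1+y)}{1+yt}\right).
\]
Putting the last factor over the denominator $(1+y)(y+t)(1+yt)$ yields the expression called $v^{(\cpk,\cdes)}_{n,j,k}$ in \cite[Theorem 4.8]{LSZ}.

\subsection{Sorting with signs}

For $p\ge0$, take as labels the pairs $(h,e)$ with \textit{height} $h\in[p]$ and \textit{bit} $e\in\{0,1\}$. This label has weight $xy^e$, and a letter $a$ carrying it has key $(h,(-1)^ea)$, ordered lexicographically. Write $\Gamma_p$ for the resulting map $\Gamma$.

These are the signed labels of Stembridge's enriched $P$-partitions \cite{Stembridge}, with an extra weight on negative labels as in Grinberg and Vassilieva \cite{GV}. The cases $y=0$ and $y=1$ of the next lemma correspond to formulas of Adin et al.\ \cite{AGRR} and Liang \cite{Liang}, respectively.

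\begin{lem}\label{l-count}
If $n=|\pi|$, $j=\cpk[\pi]$, and $k=\cdes[\pi]$, then $\sum_{p\ge0}\Gamma_p[\pi]\,t^p=v_{n,j,k}$.
\end{lem}

\begin{proof}
We have $\Gamma_p[\pi]=1$ if $n=0$ and $\Gamma_p[\pi]=p(1+y)x$ if $n=1$, as required. Let $n\ge2$, and write $(h_i,e_i)$ for the label of $\pi_i$, with subscripts modulo $n$. Between two letters of equal height, the bit of the larger letter decides the order. Thus $\pi_i$ is sorted before $\pi_{i+1}$ if and only if
\[
h_{i+1}-h_i\ge c_i,\qquad\text{where}\qquad
c_i\coloneqq\begin{cases}e_{i+1},&\text{if }\pi_i<\pi_{i+1},\\ 1-e_i,&\text{if }\pi_i>\pi_{i+1}.\end{cases}
\]

Fix the bits, and count the choices of heights with $w(f)\in[\pi]$. The word $w(f)$ is the rotation ending in $\pi_r$ if and only if the inequality above holds for all $i\ne r$. In that case, define the \textit{gaps} $d_i\coloneqq h_{i+1}-h_i$ for $i\neq r$ and $d_r\coloneqq h_{r+1}-h_r+p$. Since $d_r\ge1\ge c_r$, we have
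\begin{equation}\label{e-gaps}
h_1\in[p],\qquad d_i\ge c_i\ \text{ for all }i\in[n],\qquad d_1+\cdots+d_n=p.
\end{equation}
Conversely, take any integer solution of \eqref{e-gaps}. The sums $h_1+d_1+\cdots+d_{i-1}$, for $1\le i\le n+1$, increase weakly from $h_1$ to $h_1+p$, so they pass from $[1,p]$ to $[p+1,2p]$ at exactly one step. This step recovers $r$, and reducing the sums modulo $p$ recovers the heights. The two constructions are inverse, so the number of choices of heights is $p$ times the coefficient of $t^p$ in $t^{c_1+\cdots+c_n}/(1-t)^n$.

Now sum over the bits, with weight $y^{e_1+\cdots+e_n}$. The bit $e_i$ contributes $e_i$ to $c_1+\cdots+c_n$ if $\pi_{i-1}<\pi_i$, and it contributes $1-e_i$ if $\pi_i>\pi_{i+1}$. The sum therefore factors, with one factor for each letter:
\[
\begin{array}{c|c|c|c}
\text{peak}&\text{valley}&\text{double descent}&\text{double ascent}\\ \hline
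t+yt&1+y&t+y&1+yt
\end{array}
\]
The product of these factors is the numerator of $W_{n,j,k}$. So $\Gamma_p[\pi]$ is $px^n$ times the coefficient of $t^p$ in $W_{n,j,k}$, as claimed.
\end{proof}

\subsection{The cyclic shuffle algebra of \texorpdfstring{$(\cpk,\cdes)$}{(cpk, cdes)}}

Let $\bbQ[[t*]][x,y]$ be the algebra of polynomials in $x$ and $y$ over power series in $t$, where the series are multiplied by the \textit{Hadamard product} $\sum a_pt^p*\sum b_pt^p\coloneqq\sum a_pb_pt^p$. (The formulas defining $v_{n,j,k}$ use ordinary multiplication.) The following is \cite[Theorem 4.8]{LSZ}.

\begin{thm}[Cyclic shuffle-compatibility of $(\cpk,\cdes)$]\label{t-cpkcdes}
\leavevmode
\begin{enumerate}
\item[\normalfont(a)] The statistic $(\cpk,\cdes)$ is cyclic shuffle-compatible.
\item[\normalfont(b)] Sending the class of $[\pi]$ to $v_{|\pi|,\cpk[\pi],\cdes[\pi]}$ defines an isomorphism from $\cA^{\cyc}_{(\cpk,\cdes)}$ onto the subalgebra of $\bbQ[[t*]][x,y]$ spanned by $v_{0,0,0}$, $v_{1,0,0}$, and the $v_{n,j,k}$ with $n\ge2$ satisfying \eqref{e-range}.
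\item[\normalfont(c)] In each degree $n\ge2$, this algebra has dimension $\lfloor n^2/4\rfloor$.
\end{enumerate}
\end{thm}

\begin{proof}
Each $\Gamma_p$ is multiplicative by Lemma \ref{l-sort}. Hence $[\pi]\mapsto\sum_p\Gamma_p[\pi]t^p$ is multiplicative for the Hadamard product, and its values are the $v_{n,j,k}$ by Lemma \ref{l-count}. Different lengths give different powers of $x$, and lengths $0$ and $1$ each give one nonzero series. For $n\ge2$ we have $j\ge1$ and
\[
v_{n,j,k}=j\,x^n\,y^{k-j}(1+y)^{2j}\,t^j+O(t^{j+1}).
\]
Order monomials by the exponent of $t$ and then by that of $y$. The least monomial of $v_{n,j,k}/x^n$ is $t^jy^{k-j}$, which determines $j$ and $k$. So the $v_{n,j,k}$ are linearly independent, and Lemma \ref{l-recog} gives (a) and (b). With $m=\lfloor n/2\rfloor$, the number of pairs satisfying \eqref{e-range} is $\sum_{j=1}^m(n-2j+1)=m(n-m)=\lfloor n^2/4\rfloor$, which gives (c).
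\end{proof}

Specializing $y$ recovers the descriptions in \cite[Theorems 4.9(b) and 4.10(b)]{LSZ}.

\begin{cor}[Cyclic shuffle-compatibility of $\cpk$ and $\cdes$]
Both $\cpk$ and $\cdes$ are cyclic shuffle-compatible. Their cyclic shuffle algebras embed in $\bbQ[[t*]][x]$ by sending the empty permutation to $1/(1-t)$, and a class of length $n\geq1$ with $\cpk=j$, respectively $\cdes=k$, to
\[
x^n\,t\frac{\partial}{\partial t}\,\frac{(4t)^j(1+t)^{n-2j}}{(1-t)^n},
\qquad\text{respectively}\qquad
x^n\,t\frac{\partial}{\partial t}\,\frac{t^k}{(1-t)^n}.
\]
\end{cor}

\begin{proof}
These are the values of $v_{n,j,k}$ at $y=1$ and $y=0$, so both maps are multiplicative. The series are nonzero, and for $n\ge2$ their lowest powers of $t$ are $t^j$ and $t^k$, respectively. Thus Lemma \ref{l-recog} applies.
\end{proof}

\section{An open problem}\label{s-open}

Lemma \ref{l-sort} holds for every rule assigning keys, but we have used only two such rules. Whenever $\Gamma[\pi]$ depends only on the relative order of the letters of $\pi$, it is itself a cyclic permutation statistic. By Lemma \ref{l-recog}, this statistic is cyclic shuffle-compatible provided that the values of $\Gamma$ on its equivalence classes are linearly independent.

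\begin{problem}
Determine which cyclic shuffle-compatible statistics arise, up to having the same equivalence classes, from a choice of labels, weights, and keys.
\end{problem}

\begin{thebibliography}{DLM{+}21}

\bibitem[AGRR21]{AGRR}
R.~M. Adin, I.~M. Gessel, V.~Reiner, and Y.~Roichman.
Cyclic quasi-symmetric functions.
\textit{Israel J. Math.}, 243(1):437--500, 2021.

\bibitem[DLM{+}21]{DLMSSS}
R.~Domagalski, J.~Liang, Q.~Minnich, B.~E. Sagan, J.~Schmidt, and A.~Sietsema.
Cyclic shuffle compatibility.
\textit{S\'em. Lothar. Combin.}, 85:Art.~B85d, 2021.

\bibitem[Ges84]{Gessel}
I.~M. Gessel.
Multipartite $P$-partitions and inner products of skew Schur functions.
\textit{Contemp. Math.}, 34:289--317, 1984.

\bibitem[GR93]{GR}
I.~M. Gessel and C.~Reutenauer.
Counting permutations with given cycle structure and descent set.
\textit{J. Combin. Theory Ser. A}, 64(2):189--215, 1993.

\bibitem[GV22]{GV}
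D.~Grinberg and E.~A. Vassilieva.
A $q$-deformation of enriched $P$-partitions.
arXiv:2202.06153, 2022.

\bibitem[GZ18]{GZ}
I.~M. Gessel and Y.~Zhuang.
Shuffle-compatible permutation statistics.
\textit{Adv. Math.}, 332:85--141, 2018.

\bibitem[Lia23]{Liang}
J.~Liang.
Enriched toric $[\vec D]$-partitions.
\textit{Algebr. Comb.}, 6(6):1491--1518, 2023.

\bibitem[LSZ22]{LSZ}
J.~Liang, B.~E. Sagan, and Y.~Zhuang.
Cyclic shuffle-compatibility via cyclic shuffle algebras.
arXiv:2212.14522, 2022.

\bibitem[Sta72]{Stanley}
R.~P. Stanley.
\textit{Ordered structures and partitions}.
Mem. Amer. Math. Soc., no.~119, 1972.

\bibitem[Ste97]{Stembridge}
J.~R. Stembridge.
Enriched $P$-partitions.
\textit{Trans. Amer. Math. Soc.}, 349(2):763--788, 1997.

\bibitem[YY22]{YY}
L.~Yang and S.~H.~F. Yan.
On a conjecture concerning the shuffle-compatible permutation statistics.
arXiv:2201.06784, 2022.

\end{thebibliography}

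\end{document}
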